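# A short proof of the Bruce–Li reconstruction theorem for congruence monoids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bruce and Li proved that the C\*-algebra of the $ax+b$-semigroup of a congruence monoid determines the number field up to arithmetic equivalence, and an associated class field up to Kronecker equivalence. We give a short proof that uses the Pimsner–Voiculescu sequence in place of the Baum–Connes conjecture and reads off the arithmetic from one orbit-counting identity. The same proof shows, with no Galois hypothesis, that the algebra determines the zeta function of the class field and the generalized class group.

## 1. Introduction

### Notation

All number fields lie in $\overline{\mathbb Q}$. Let $K$ be a number field with ring of integers $R$. Let $\mathfrak m=\mathfrak m_\infty\mathfrak m_0$ be a modulus, and let $\Gamma$ be a subgroup of
$$(R/\mathfrak m)^*=\prod_{w\mid\mathfrak m_\infty}\{\pm1\}\times(R/\mathfrak m_0)^*.$$
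Write $R_{\mathfrak m}$ for the set of nonzero elements of $R$ prime to $\mathfrak m_0$. Let $G\le K^\times$ consist of the elements prime to $\mathfrak m_0$ whose residue lies in $\Gamma$. The *congruence monoid* is $M=R_{\mathfrak m,\Gamma}=G\cap R$. The algebra
$$A=C^*_\lambda(R\rtimes M)$$
is generated by the left translation isometries $\lambda(b,a)$ on $\ell^2(R\rtimes M)$.

Let $\mathcal P$ be the set of primes of $K$ not dividing $\mathfrak m_0$, and let $\mathcal I$ be the group of fractional ideals they generate. Put
$$C=\mathrm{Cl}_{\mathfrak m}^{\bar\Gamma}=\mathcal I/\{gR:g\in G\}.$$
Let $E=K(\mathfrak m)^{\bar\Gamma}$ be the corresponding class field. Thus $E/K$ is finite abelian and unramified at $\mathcal P$, and the Artin map induces $C\cong\mathrm{Gal}(E/K)$.

For $\mathfrak p\in\mathcal P$, let $f(\mathfrak p)$ be the order of $[\mathfrak p]$ in $C$. Then
$$q(\mathfrak p)=N(\mathfrak p)^{f(\mathfrak p)}$$
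is the absolute norm of every prime of $E$ above $\mathfrak p$. Finally, let $U=G\cap R^*$, let $\mu$ be its torsion subgroup, and put $m=|\mu|$.

For a second triple $(K',\mathfrak m',\Gamma')$ we write $A'$, $E'$, $C'$ and so on. Two number fields are *arithmetically equivalent* if they have the same Dedekind zeta function.

**Theorem.** *Suppose that $A\cong A'$. Then:*

1. *$K$ and $K'$ are arithmetically equivalent.*
2. *$E$ and $E'$ are arithmetically equivalent, and in particular Kronecker equivalent over $\mathbb Q$.*
3. *$C\cong C'$ as groups.*
4. *If $K$ or $K'$ is Galois over $\mathbb Q$, then $K=K'$. If $E$ or $E'$ is Galois over $\mathbb Q$, then $E=E'$.*
5. *If $K=K'$ and $E=E'$, then $R^*\cdot(R_{\mathfrak m'}\cap M)=R^*\cdot(R_{\mathfrak m}\cap M')$.*

### Previous results

Li [L1] proved (1) for full $ax+b$-semigroups, assuming that the two fields have equally many roots of unity.

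The main theorem of Bruce and Li [BL1, Theorem 5.5] gives (1), the Kronecker equivalence in (2), and the first half of (4). It gives $|C|=|C'|$ when both $E$ and $E'$ are Galois over $\mathbb Q$. If in addition $K$ or $K'$ is Galois, it gives $E=E'$, $C\cong C'$ and the equality in (5). The theorem above contains all of these assertions.

More is known for isomorphisms that preserve extra structure. If the canonical Cartan subalgebras are preserved, then (1)–(3) hold by [L2] and [BL1, §5.2], and even the field is determined [BL2]. If the canonical time evolutions are preserved, then $|C|$ is determined [BLT].

The proof in [BL1] starts from Li's formula for the order of the unit class in certain quotients of $A$, and refers to [L1] for the argument. That argument rests on the K-theory computations of Cuntz, Echterhoff and Li [CEL1, CEL2], and hence on the Baum–Connes conjecture with coefficients for amenable groups. The number $m$ is then recovered from simultaneous polynomial congruences, whose degrees are bounded by a rank computation using a theorem of Langer and Lück. Splitting numbers, degrees, Kronecker sets and class numbers are treated by separate arguments.

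### What is new

We keep Li's invariant and simplify both halves of the proof.

* Section 2 proves the order formula in full, using split extensions and the Pimsner–Voiculescu sequence. It needs no Baum–Connes theorem and no equivariant KK-theory. The K-groups of the stabilizer groups are never computed.
* Section 3 recovers $m$ from one linear congruence. It then obtains (1), (2) and (3) together from Burnside's lemma.

To my knowledge, (2) and (3) are new in this generality. In particular, the Cartan hypothesis in [L2, Theorem 1.1] is unnecessary. No result of [BL1], [L1], [L2], [CEL1] or [CEL2] is assumed below.

### Results used

The only result about the algebras $A$ that we quote is the list of their primitive ideals, which is also the starting point of [BL1]. For $\mathfrak p\in\mathcal P$, choose $\pi\in M$ generating $\mathfrak p^{f(\mathfrak p)}$ and put
$$d_{\mathfrak p}=1-\sum_{x\in R/\pi R}\lambda(x,\pi)\lambda(x,\pi)^*.$$

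**Primitive ideals** ([B, Theorem 7.1], extending [EL]). *For $S\subseteq\mathcal P$, let $I_S$ be the closed ideal generated by $\{d_{\mathfrak p}:\mathfrak p\in S\}$. Then $S\mapsto I_S$ is a bijection from the subsets of $\mathcal P$ onto the primitive ideals of $A$.*

Consequently the ideals $I_{\mathfrak p}=I_{\{\mathfrak p\}}$ are exactly the minimal nonzero primitive ideals.

Besides the basic properties of K-theory, we use the natural isomorphism $\mathrm K_*(C^*(L))\cong\bigwedge^*L$ for $L\cong\mathbb Z^n$. We also use the natural Pimsner–Voiculescu (PV) exact sequence [PV]
$$\cdots\to \mathrm K_i(B)\xrightarrow{\,1-\alpha_*\,}\mathrm K_i(B)\to \mathrm K_i(B\rtimes_\alpha\mathbb Z)\to \mathrm K_{i-1}(B)\to\cdots.$$
All groups below are amenable, so full and reduced crossed products agree. A trace and the map it induces on $\mathrm K_0$ are denoted by the same symbol. From number theory we use textbook facts, including Artin reciprocity and Chebotarev's theorem [N].

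## 2. The order of the unit

The following formula is [L1, Proposition 4.8], in the form stated in [BL1, Proposition 5.1].

**Proposition.** *If $\mathfrak p\in\mathcal P$ does not divide $m$, then $[1]\in\mathrm K_0(A/I_{\mathfrak p})$ has order $(q(\mathfrak p)-1)/m$.*

Fix such a prime. Write $f=f(\mathfrak p)$ and $q=q(\mathfrak p)=|R/\pi R|$.

### 2.1. The upper bound

Since $\prod_{1\ne\zeta\in\mu}(1-\zeta)=m$, each of these factors is invertible modulo $\pi$. So $\mu$ acts freely on the nonzero elements of $R/\pi R$, with $(q-1)/m$ orbits.

In $A/I_{\mathfrak p}$, the orthogonal projections $r_x=\lambda(x,\pi)\lambda(x,\pi)^*$, for $x\in R/\pi R$, have sum $1$, and each is equivalent to $1$. Conjugation by $\lambda(0,\zeta)$ sends $r_x$ to $r_{\zeta x}$. Hence the projection
$$e=\frac1m\sum_{\zeta\in\mu}\lambda(0,\zeta)$$
commutes with $r_O=\sum_{x\in O}r_x$ for every $\mu$-orbit $O$.

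For the zero orbit, $er_0=\lambda(0,\pi)e\lambda(0,\pi)^*$ is equivalent to $e$. For $x$ in a free orbit $O$, the element $v=\sqrt m\,er_x$ satisfies $v^*v=r_x$ and $vv^*=er_O$. Summing over the orbits gives
$$[e]=[e]+\frac{q-1}{m}[1].$$
Thus the order of $[1]$ divides $(q-1)/m$.

For the lower bound we construct a homomorphism from $\mathrm K_0(A)$ to $\mathbb Z/(q-1)$ that sends $[1]$ to $m$ and kills the image of $\mathrm K_0(I_{\mathfrak p})$. It will be a weighted sum of traces.

### 2.2. Integrality of the trace

Let $\tau$ denote the canonical trace on a group C\*-algebra, so that $\tau(u_s)=\delta_{s,1}$. The next lemma is a known consequence of the Baum–Connes conjecture. We prove it directly, using the scaling action of integers on the K-theory of a torus, a device familiar from [CL].

**Lemma 1.** *For every $\mathfrak a\in\mathcal I$, we have $m\,\tau\big(\mathrm K_0(C^*(\mathfrak a\rtimes U))\big)\subseteq\mathbb Z$.*

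*Proof.* By Dirichlet's unit theorem, $U=\mu\times V$ with $V\cong\mathbb Z^r$. The algebra $C^*(\mathfrak a\rtimes U)$ is a free Hilbert module of rank $m$ over $C^*(\mathfrak a\rtimes V)$. Left multiplication gives a homomorphism
$$C^*(\mathfrak a\rtimes U)\to \mathrm{Mat}_m(C^*(\mathfrak a\rtimes V))$$
under which $\mathrm{Tr}\otimes\tau$ pulls back to $m\tau$. It therefore suffices to show that $\tau$ is integer valued on $\mathrm K_0(C^*(\mathfrak a\rtimes V))$.

Let $J\subset C^*(\mathfrak a)$ be the kernel of the trivial character. The extension
$$0\to J\rtimes V\to C^*(\mathfrak a\rtimes V)\to C^*(V)\to0$$
is split by the inclusion of $C^*(V)=C(\mathbb T^r)$. On $\mathrm K_0(C(\mathbb T^r))$ the trace is the rank, which is an integer. We show that it vanishes on $\mathrm K_0(J\rtimes V)$.

The injective group endomorphism $(x,v)\mapsto(2x,v)$ induces an endomorphism $\theta$ of $C^*(\mathfrak a\rtimes V)$ with $\tau\circ\theta=\tau$. It restricts to a $V$-equivariant endomorphism of $J$. On
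$$\mathrm K_*(J)=\bigoplus_{k\ge1}\textstyle\bigwedge^k\mathfrak a,$$
the map $\theta_*$ multiplies the $k$th summand by $2^k$. So $1-\theta_*$ is bijective on $\mathrm K_*(J)\otimes\mathbb Q$. By $r$ applications of the PV sequence and the five lemma, it is bijective on $\mathrm K_*(J\rtimes V)\otimes\mathbb Q$. Since $\tau\circ(1-\theta_*)=0$, the trace vanishes on $\mathrm K_0(J\rtimes V)$. ∎

### 2.3. Two crossed products

The group $G/U$ embeds in $\mathcal I$, so it is free abelian. Hence $G=U\times T$, where $T$ is a countable free abelian group acting freely on $\mathcal I$ by multiplication. Put
$$H=K\rtimes U,\qquad \Delta=K\rtimes G=H\rtimes T.$$

We use the projections of [L1, §§2–3], adapted to $G$. For $\mathfrak a\in\mathcal I$ and $x\in K$, define characteristic functions in $\ell^\infty(\Delta)$ by
$$e^0_{x+\mathfrak a}=1_{(x+\mathfrak a)\times(G\cap\mathfrak a)},\qquad
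e^1_{x+\mathfrak a}=1_{(x+\mathfrak a)\times(G\cap(\mathfrak a\setminus\mathfrak{pa}))}.$$
They are nonzero, by the following approximation fact.

> $(*)$ For $\mathfrak a\in\mathcal I$ and a finite set $\Sigma\subset\mathcal P$, there is $g\in G\cap\mathfrak a$ with $v_{\mathfrak q}(g)=v_{\mathfrak q}(\mathfrak a)$ for all $\mathfrak q\in\Sigma$.

Indeed, the Chinese remainder theorem gives an element of $\mathfrak a$ with these valuations and with residue $1$ modulo $\mathfrak m_0$. Adding a large, sufficiently divisible positive integer makes it totally positive.

The following rules are immediate from the definitions.

* Left translation by $(b,g)\in\Delta$ sends $e^i_{x+\mathfrak a}$ to $e^i_{b+gx+g\mathfrak a}$.
* A product $e^i_{x+\mathfrak a}e^k_{y+\mathfrak b}$ is either zero or of the form $e^{\max(i,k)}_{z+(\mathfrak a\cap\mathfrak b)}$.
* We have
$$e^0_{x+\mathfrak a}=e^1_{x+\mathfrak a}+\sum_{y\in\mathfrak a/\mathfrak{pa}}e^0_{x+y+\mathfrak{pa}}.\tag{2.1}$$

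For $i=0,1$, let $D^i$ be the closed span of all the $e^i_{x+\mathfrak a}$. These are $\Delta$-invariant C\*-algebras, and $D^1$ is an ideal of $D^0$.

The algebra $\ell^\infty(\Delta)\rtimes\Delta$ acts faithfully on $\ell^2(\Delta)$, because its faithful conditional expectation becomes compression to the diagonal. Here $e^0_R$ is the projection onto $\ell^2(R\rtimes M)$. So $\lambda(s)\mapsto u_se^0_R$ embeds $A$ in $D^0\rtimes\Delta$. Under this embedding,
$$d_{\mathfrak p}=1_{R\times(M\setminus\mathfrak p^f)}=\sum_{k=0}^{f-1}\ \sum_{x\in R/\mathfrak p^k}e^1_{x+\mathfrak p^k}\in D^1.$$
Therefore
$$A\subseteq D^0\rtimes\Delta,\qquad I_{\mathfrak p}\subseteq D^1\rtimes\Delta,\qquad 1_A=e^0_R.\tag{2.2}$$

For fixed $\mathfrak a$, let $D^i_{\mathfrak a}\cong c_0(K/\mathfrak a)$ be the closed span of the $e^i_{x+\mathfrak a}$, and put $B^i_{\mathfrak a}=D^i_{\mathfrak a}\rtimes H$. Conjugation by $t\in T$ carries $B^i_{\mathfrak a}$ onto $B^i_{t\mathfrak a}$.

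The next lemma is the case we need of the Cuntz–Echterhoff–Li formula. It becomes elementary if one takes the crossed product first by $H$, which fixes every $\mathfrak a$, and then by $T$, which permutes them freely.

**Lemma 2.** *For $i=0,1$, the inclusions identify $\mathrm K_*(D^i\rtimes\Delta)$ with the group of $T$-coinvariants of $\bigoplus_{\mathfrak a\in\mathcal I}\mathrm K_*(B^i_{\mathfrak a})$.*

*Proof.* We drop the superscript $i$. For a finite set $F\subset\mathcal I$ closed under intersection, let $D_F$ be the closed span of the $D_{\mathfrak a}$ with $\mathfrak a\in F$. Choose $\mathfrak a\in F$ maximal under inclusion, and put $F_0=F\setminus\{\mathfrak a\}$. Then $F_0$ is closed under intersection, $D_{F_0}$ is an ideal of $D_F$, and $D_F=D_{F_0}+D_{\mathfrak a}$.

Apply $(*)$ with $\Sigma$ consisting of $\mathfrak p$ and all primes occurring in members of $F$. The resulting $g$ lies in $\mathfrak a\setminus\mathfrak{pa}$, and by maximality it lies in no member of $F_0$. So restriction of functions to $K\times\{g\}$ is injective on $D_{\mathfrak a}$ and zero on $D_{F_0}$. Hence $D_{F_0}\cap D_{\mathfrak a}=0$, and
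$$0\to D_{F_0}\to D_F\to D_{\mathfrak a}\to0$$
is split by the $H$-equivariant inclusion of $D_{\mathfrak a}$.

Take crossed products by $H$, use induction on $|F|$, and pass to the inductive limit over $F$. With $B=D\rtimes H$, this gives
$$\mathrm K_*(B)=\bigoplus_{\mathfrak a\in\mathcal I}\mathrm K_*(B_{\mathfrak a}).$$

Since $T$ permutes the summands freely, this $T$-module has the form $W\otimes\mathbb Z[T]$, where $W$ is the sum over a set of orbit representatives. Let $t_1,t_2,\dots$ be a basis of $T$, and put $T_k=\langle t_1,\dots,t_k\rangle$. Multiplication by $1-t_{k+1}$ is injective on $W\otimes\mathbb Z[T/T_k]$, with cokernel $W\otimes\mathbb Z[T/T_{k+1}]$. By induction, the PV sequence identifies $\mathrm K_*(B\rtimes T_k)$, as a $T$-module, with the quotient $W\otimes\mathbb Z[T/T_k]$ of $\mathrm K_*(B)$. Letting $k\to\infty$ proves the lemma, since $B\rtimes T=D\rtimes\Delta$. ∎

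### 2.4. The lower bound

The group $H$ acts transitively on $K/\mathfrak a$, with stabilizer $\mathfrak a\rtimes U$. Thus
$$B^i_{\mathfrak a}\cong\mathcal K(\ell^2(K/\mathfrak a))\otimes C^*(\mathfrak a\rtimes U),$$
and the corner embedding
$$\iota^i_{\mathfrak a}:C^*(\mathfrak a\rtimes U)\to B^i_{\mathfrak a},\qquad u_s\mapsto u_se^i_{\mathfrak a},$$
induces an isomorphism in K-theory.

Let $\tau_{\mathfrak a}=\mathrm{Tr}\otimes\tau$ be the densely defined trace on $B^0_{\mathfrak a}$. It satisfies $\tau_{\mathfrak a}(u_se^0_{x+\mathfrak a})=\delta_{s,1}$ for $s\in H$, and conjugation by $t\in T$ carries it to $\tau_{t\mathfrak a}$. By Lemma 1, $m\tau_{\mathfrak a}$ is integer valued on $\mathrm K_0(B^0_{\mathfrak a})$.

Since $N(\mathfrak p)^f\equiv1\pmod{q-1}$, we may define weights in $\mathbb Z/(q-1)$ by
$$w(\mathfrak a)=\begin{cases}N(\mathfrak p)^{-k}&\text{if }[\mathfrak a]=[\mathfrak p]^k\text{ in }C,\\0&\text{if }[\mathfrak a]\notin\langle[\mathfrak p]\rangle.\end{cases}$$
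They are $T$-invariant and satisfy $w(\mathfrak a)=N(\mathfrak p)w(\mathfrak{pa})$. By Lemma 2, there is a homomorphism
$$\Phi:\mathrm K_0(D^0\rtimes\Delta)\to\mathbb Z/(q-1),\qquad
\Phi(z)=w(\mathfrak a)\cdot m\tau_{\mathfrak a}(z)\quad\text{for }z\in\mathrm K_0(B^0_{\mathfrak a}).$$
It satisfies $\Phi[e^0_R]=m$.

We claim that $\Phi$ kills the image of $\mathrm K_0(D^1\rtimes\Delta)$. By Lemma 2, that image is generated by the classes $(\iota^1_{\mathfrak a})_*z$ with $\mathfrak a\in\mathcal I$ and $z\in\mathrm K_0(C^*(\mathfrak a\rtimes U))$. By (2.1), $\iota^0_{\mathfrak a}$ is the orthogonal sum of $\iota^1_{\mathfrak a}$ and the homomorphism
$$\rho:C^*(\mathfrak a\rtimes U)\to B^0_{\mathfrak{pa}},\qquad u_s\mapsto u_s\sum_{y\in\mathfrak a/\mathfrak{pa}}e^0_{y+\mathfrak{pa}}.$$
The sum has $N(\mathfrak p)$ terms, so $\tau_{\mathfrak{pa}}\circ\rho=N(\mathfrak p)\tau$. Hence
$$\Phi\big((\iota^1_{\mathfrak a})_*z\big)=\big(w(\mathfrak a)-N(\mathfrak p)w(\mathfrak{pa})\big)\cdot m\tau(z)=0,$$
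as claimed.

Now suppose that $k[1]=0$ in $\mathrm K_0(A/I_{\mathfrak p})$. By exactness, $k[1_A]$ comes from $\mathrm K_0(I_{\mathfrak p})$. By (2.2), $k[e^0_R]$ then comes from $\mathrm K_0(D^1\rtimes\Delta)$. Applying $\Phi$ shows that $q-1$ divides $km$. Together with §2.1, this proves the Proposition. ∎

## 3. Proof of the Theorem

An isomorphism $A\cong A'$ matches the minimal nonzero primitive ideals and induces unital isomorphisms of the corresponding quotients. By the Proposition, there is a bijection $\mathfrak p\mapsto\mathfrak p'$ from $\mathcal P$ to $\mathcal P'$ such that
$$\frac{q(\mathfrak p)-1}{m}=\frac{q'(\mathfrak p')-1}{m'}\quad\text{for all but finitely many }\mathfrak p.\tag{3.1}$$
Fix a finite Galois extension $\Omega/\mathbb Q$ containing $E$ and $E'$, with Galois group $\mathcal G$.

### 3.1. Roots of unity

We show that $m=m'$. The idea of forcing a fixed prime divisor comes from [BL1, Theorem 5.3]. Restricting to completely split primes makes the congruence linear.

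Suppose that $m\ne m'$. Choose a prime $\ell\nmid mm'(m-m')$ that is unramified in $\Omega$. Then $\Omega\cap\mathbb Q(\zeta_\ell)=\mathbb Q$. By Chebotarev's theorem, infinitely many primes $p$ split completely in $\Omega$ and satisfy
$$m'p\equiv m'-m\pmod\ell.$$
For every large such $p$ and every $\mathfrak p\mid p$, we have $q(\mathfrak p)=p$. So (3.1) gives
$$m\,q'(\mathfrak p')=m'(p-1)+m\equiv0\pmod\ell.$$
Thus infinitely many distinct primes $\mathfrak p'$ lie above $\ell$, which is impossible. Hence $m=m'$, and
$$q(\mathfrak p)=q'(\mathfrak p')\quad\text{for all but finitely many }\mathfrak p.\tag{3.2}$$

### 3.2. Counting orbits: assertions (1)–(3)

The following argument refines the theorem of Stuart and Perlis [SP] that splitting numbers determine the zeta function.

Let $X$ and $Y$ be the sets of embeddings of $K$ and $E$ into $\Omega$. The group $\mathcal G$ acts transitively on both. The group $C=\mathrm{Gal}(E/K)$ acts freely on $Y$ from the right, commuting with $\mathcal G$, and $X=Y/C$.

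For $\sigma\in\mathcal G$ and $j\ge1$, consider the $\sigma$-invariant set
$$X(\sigma^j)=\{y\in Y:\sigma^jy=y\}/C\ \subseteq X.$$
Let $a_j(\sigma)$ be the number of orbits of $\sigma$ on this set, and let $\psi_j(\sigma)$ be the number of its fixed points there. Define $a'_j$ and $\psi'_j$ in the same way from $E'/K'$.

**The orbit counts agree.** By Chebotarev's theorem, $\sigma$ is a Frobenius element above arbitrarily large unramified primes $p$. Its orbits on $X$ and $Y$ correspond to the primes of $K$ and $E$ above $p$, compatibly with restriction. The length of an orbit is the residue degree over $p$. Therefore, for large such $p$,
$$a_j(\sigma)=\#\{\mathfrak p\in\mathcal P: q(\mathfrak p)=p^k\text{ for some }k\mid j\}.$$
By (3.2), $a_j=a'_j$ for every $j$.

**The fixed point counts agree.** The group $\mathbb Z/j$ acts on $X(\sigma^j)$ through $\sigma$. For $d\mid j$, it has $\varphi(d)$ elements of order $d$, where $\varphi$ is Euler's function. Each of them has the same fixed points as $\sigma^{j/d}$. Burnside's lemma gives
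$$j\,a_j(\sigma)=\sum_{d\mid j}\varphi(d)\,\psi_d(\sigma^{j/d}).\tag{3.3}$$
The term with $d=j$ is $\varphi(j)\psi_j(\sigma)$. By induction on $j$, we conclude that $\psi_j=\psi'_j$ for every $j$.

**The class group.** Let $x\in X$ have stabilizer $\mathcal G_x$, and choose $y\in Y$ above $x$. The equation $\sigma y=y\,c(\sigma)$ defines a surjective homomorphism $c:\mathcal G_x\to C$. The point $x$ is counted by $\psi_j(\sigma)$ exactly when $\sigma\in\mathcal G_x$ and $c(\sigma)^j=1$. Write $C[j]$ for the $j$-torsion subgroup. Summing over $x$ gives
$$\frac1{|\mathcal G|}\sum_{\sigma\in\mathcal G}\psi_j(\sigma)=\frac{|C[j]|}{|C|}.$$
Taking $j=1$ shows that $|C|=|C'|$. It follows that $|C[j]|=|C'[j]|$ for every $j$. These numbers determine a finite abelian group, so (3) holds.

**The zeta functions.** The permutation characters of $X$ and $Y$ are
$$\chi_X=\psi_{|\mathcal G|},\qquad \chi_Y=|C|\,\psi_1.$$
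Hence $\chi_X=\chi_{X'}$ and $\chi_Y=\chi_{Y'}$. The zeta function of a number field is the Artin $L$-function of its permutation character, so $\zeta_K=\zeta_{K'}$ and $\zeta_E=\zeta_{E'}$.

A prime $p$ unramified in $\Omega$ has a degree-one prime of $E$ above it exactly when $\chi_Y(\mathrm{Frob}_p)>0$. So the sets of such primes for $E$ and $E'$ coincide, which is Kronecker equivalence. This proves (1) and (2).

### 3.3. Assertions (4) and (5)

Suppose that $K$ is Galois over $\mathbb Q$. Then $\mathrm{Gal}(\Omega/K)$ acts trivially on $X$. Since $\chi_X=\chi_{X'}$, we have $|X|=|X'|$, and this subgroup also acts trivially on $X'$. Thus $K'\subseteq K$ and the degrees agree, so $K=K'$. The same argument applies starting from $K'$, $E$ or $E'$. This proves (4).

Finally, suppose that $K=K'$ and $E=E'$. Both sets in (5) lie in $R_{\mathfrak m}\cap R_{\mathfrak m'}$. An element $a$ of this intersection belongs to $R^*\cdot(R_{\mathfrak m'}\cap M)$ exactly when $aR$ has a generator in $G$. By Artin reciprocity, this means that $aR$ has trivial Artin symbol in $\mathrm{Gal}(E/K)$. The same condition describes $R^*\cdot(R_{\mathfrak m}\cap M')$. This proves (5). ∎
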